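\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\hearts}{\mathbf H}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\ratio}[2]{\lvert #1:#2\rvert}
\newcommand{\cAut}{\mathcal{A}ut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\MStab}{MStab}
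\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\re}{Re}

\title[The multi-scale compactification: a short proof]
{The multi-scale compactification of spaces of stability conditions:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri, M\"oller and So proved that multi-scale stability conditions on the
3CY category of the $A_n$-quiver give an orbifold compactification of the space
of projectivized stability conditions modulo autoequivalences. We give a short
proof, which uses only that the stability space is of finite type and has
finitely many hearts up to autoequivalence. In particular the theorem holds for
all Dynkin quivers and all Calabi--Yau dimensions $N\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stability conditions on a triangulated category~$\cD$ form a complex
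manifold $\Stab(\cD)$, on which $\bC$ and the autoequivalences of~$\cD$
act~\cite{Br1}. The double quotient is usually not compact, because the masses
of some objects can become small compared to those of others. Barbieri, M\"oller
and So~\cite{BMS} record such a degeneration by a \emph{multi-scale stability
condition}. This is a chain of thick subcategories
$\cD=\cV_0\supset\dots\supset\cV_L\supset\cV_{L+1}=0$ with a stability condition
on each $\cV_i/\cV_{i+1}$. All of these are induced from a single heart
of~$\cD$, and those with $i\geq1$ are taken up to the action of~$\bC$.

Fix a component $\Stab^\circ(\cD)$. Let $\MStab^\circ(\cD)$ be the set of
multi-scale stability conditions whose heart occurs in this component, and let
$\cAut^\circ(\cD)$ be the group of autoequivalences preserving the component,
modulo those acting trivially on it. For the 3-Calabi--Yau category
$\cD^3_{A_n}$ of the $A_n$-quiver, with the component of the standard heart, the
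main result of~\cite{BMS} is the following.

\begin{theorem}[{\cite[Theorem~1.1]{BMS}}]\label{thm:An}
For $\cD=\cD^3_{A_n}$ the set $\MStab^\circ(\cD)/\cAut^\circ(\cD)$ carries the
structure of a complex orbifold, and
$\bC\backslash\MStab^\circ(\cD)/\cAut^\circ(\cD)$ is a compactification of
$\bC\backslash\Stab^\circ(\cD)/\cAut^\circ(\cD)$.
\end{theorem}

Our goal is a short proof of this theorem. It needs only two well-known
finiteness properties of $\cD^3_{A_n}$, recalled in Section~\ref{sec:finite},
and so it gives a more general statement.

\begin{theorem}\label{thm:main}
Let $\Stab^\circ(\cD)$ be a component of finite type, and let
$G\subset\cAut^\circ(\cD)$ be a subgroup with finitely many orbits on the hearts
of this component. Then $\MStab^\circ(\cD)/G$ is a complex orbifold and
$\bC\backslash\MStab^\circ(\cD)/G$ is a compact complex orbifold. They contain
$\Stab^\circ(\cD)/G$ and $\bC\backslash\Stab^\circ(\cD)/G$, respectively, as
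dense open suborbifolds, and in every chart the boundary is a normal crossing
divisor.
\end{theorem}

The hypotheses hold for $G=\cAut^\circ(\cD)$ if $\cD$ is the $N$-Calabi--Yau
category of any Dynkin quiver and $N\geq3$.

\subsection{Techniques}

The proof in~\cite{BMS} lifts tilts from quotient categories one simple object
at a time, by explicit quiver mutations. Its plumbing construction is
discontinuous and commutes with the $\bC$-action only approximately, so the
errors have to be estimated. The stabilizers of boundary points are computed
from subsurfaces of a disc and centers of braid groups. We replace these steps
as follows.

First, a single torsion pair rotates all levels at once, by independent angles
(Proposition~\ref{prop:rotate}). Second, the autoequivalences that twist around
the boundary exist by the pigeonhole principle (Proposition~\ref{prop:twist}).
Third, we remember the phases of the lower levels until the last step. The
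resulting space~$X$ is a manifold with corners. After a rotation every point
of~$X$ lies in the interior of the chamber of one heart, and there separation
and compactness are elementary (Section~\ref{sec:top}).

Finally, we add logarithmic terms to the plumbed central charge,
see~\eqref{eq:Zp}. They make plumbing holomorphic and exactly equivariant. The
inverse function theorem then shows that it is a chart, and Riemann's extension
theorem shows that the transition maps are holomorphic.

\subsection{Comparison to other work}

The definition of multi-scale stability conditions and the plan of building
charts from plumbing and twists are due to~\cite{BMS}, which in turn follows the
theory of multi-scale differentials~\cite{BCGGM}. We use no result
of~\cite{BMS} in the proof. We compare the two topologies in
Remark~\ref{rem:compare}, but we do not revisit the comparison with quadratic
differentials in \cite[Section~6]{BMS}.

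A real blowup like our space~$X$ is suggested in \cite[Section~1.3]{BMS}. It is
analogous to the Borel--Serre bordification~\cite{BS}, and related real
boundaries of stability spaces are studied in \cite{BPPW,HLR}. Tilts of quotient
hearts were lifted for quivers with potential in \cite{BMQS,BQ}.
Lemma~\ref{lem:glue} is well known, see \cite{CR} and \cite[Theorem~D]{BPPW}.
Lemma~\ref{lem:rigid} is a multi-scale version of the fact that on the tilts of
one heart a stability condition is determined by its central charge,
compare~\cite{Br3}. Removing unipotent monodromy by logarithms is the
classical device behind nilpotent orbits~\cite{Sch}.

\section{Background and notation}

\subsection{Hearts, tilts and quotients}

A \emph{heart} is the heart of a bounded t-structure on~$\cD$. If one heart
contains another, they are equal. A heart~$\cA$ is \emph{finite} if it is a
length category with finitely many simple objects. In this case the set
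$\Sim(\cA)$ of simples is a basis of $K=K(\cD)$, and every class of objects
closed under quotients and extensions is a torsion class. The \emph{tilt}
of~$\cA$ at a torsion pair $(\cT,\cF)$ is the heart generated under extensions
by $\cF[1]$ and~$\cT$, see~\cite{HRS}.

Let $\cB\subset\cA$ be a Serre subcategory. The objects with all cohomology
in~$\cB$ form a thick subcategory~$\cV$ with heart $\cB=\cA\cap\cV$. The
t-structure descends to $\cD/\cV$, the quotient functor is t-exact, and the
heart of $\cD/\cV$ is $\cA/\cB$. See \cite[Section~3]{CR} or
\cite[Proposition~2.20]{AGH}.

\begin{lemma}\label{lem:glue}
The heart~$\cA$ is determined by $\cV$ and the hearts $\cB\subset\cV$ and
$\cA/\cB\subset\cD/\cV$.
\end{lemma}

\begin{proof}
We claim that $E\in\cD^{\leq0}$ if and only if the image of~$E$ lies in
$(\cD/\cV)^{\leq0}$ and $\Hom(E,\cV^{\geq1})=0$. Both conditions are necessary.
The first implies $\tau^{\geq1}E\in\cV^{\geq1}$. The second then implies that
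$E\to\tau^{\geq1}E$ is zero, so $\tau^{\geq1}E=0$.
\end{proof}

\subsection{Stability conditions and the finiteness assumptions}
\label{sec:finite}

Let $\bH$ be the open upper half-plane and $\overline\bH=\bH\cup\bR_{<0}$. We
recall from \cite{Br1,Br2} that the central charge is a local biholomorphism
$\Stab(\cD)\to\Hom(K,\bC)$. The group $\bC$ acts freely: if $(\cA,Z)$ has
slicing~$\cP$, then $\lambda\cdot(\cA,Z)$ has heart
$\cP(\re\lambda,\re\lambda+1]$ and central charge $e^{-\pi\ii\lambda}Z$. On a
finite heart with $n$ simples, every choice of the numbers
$Z(S)\in\overline\bH$ defines a stability condition. Those with all
$Z(S)\in\bH$ form an open subset of $\Stab(\cD)$ isomorphic to~$\bH^n$.

From now on we fix $\Stab^\circ=\Stab^\circ(\cD)$ and~$G$ as in
Theorem~\ref{thm:main}. Explicitly, $\Stab^\circ$ consists of all stability
conditions with heart in a set~$\hearts$, and we assume:
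\begin{itemize}
\item[(F1)] (\emph{Finite type}) Every $\cA\in\hearts$ is finite and has
finitely many torsion pairs. The set $\hearts$ is closed under tilts and shifts.
\item[(F2)] The group $G$ has finitely many orbits on~$\hearts$.
\end{itemize}
Let $\cD$ be the finite-dimensional derived category of the $N$-Calabi--Yau
Ginzburg algebra of a Dynkin quiver, $N\geq3$, and let $\hearts$ be the set of
hearts reachable from the standard one by simple tilts. These are the hearts of
a component satisfying~(F1), by \cite{Qi} and
\cite[Theorem~A and Section~5]{QW}. By \cite[(1.2)]{KQ}, the orbits of the
spherical twist group on~$\hearts$ correspond to the cluster tilting sets of the
$(N-1)$-cluster category, which has finitely many indecomposables. So (F2) holds
for $\cAut^\circ(\cD)$, and Theorem~\ref{thm:An} is a special case of
Theorem~\ref{thm:main}.

An autoequivalence acting trivially on $\Stab^\circ$ acts trivially on $\hearts$
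and on~$K$, so $G$ acts on all the sets defined below.

\begin{lemma}\label{lem:stabilizer}
The stabilizer in~$G$ of $\cA\in\hearts$ acts faithfully on $\Sim(\cA)$. In
particular it is finite.
\end{lemma}

\begin{proof}
An element fixing every simple acts trivially on~$K$. So it is a deck
transformation of the local homeomorphism $\Stab^\circ\to\Hom(K,\bC)$, and it
has a fixed point. As $\Stab^\circ$ is connected and Hausdorff, it is the
identity.
\end{proof}

\section{Multi-scale stability conditions}

Since all our hearts are finite, the definition of reachable multi-scale
stability conditions in \cite[Section~4]{BMS} reads as follows.

\begin{definition}
A \emph{multi-scale datum} $x=(\cA_\bullet,Z_\bullet)$ consists of
\begin{itemize}
\item a heart $\cA\in\hearts$ with Serre subcategories
$\cA=\cA_0\supsetneq\dots\supsetneq\cA_L\supsetneq\cA_{L+1}=0$, whose
Grothendieck groups we denote by $K_i\subset K$, and
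\item homomorphisms $Z_i\colon K_i/K_{i+1}\to\bC$, for $0\leq i\leq L$, that send
the simples in $\cA_i\setminus\cA_{i+1}$ to~$\overline\bH$.
\end{itemize}
Let $\cV_i$ be the thick subcategory generated by~$\cA_i$. Then
$\sigma_i=(\cA_i/\cA_{i+1},Z_i)$ is a stability condition on $\cV_i/\cV_{i+1}$.
Two data are \emph{equivalent} if they have the same $\cV_\bullet$, the
same~$\sigma_0$, and the same $\bC$-orbits $\bC\cdot\sigma_i$ for $i\geq1$. The
set of equivalence classes is $\MStab^\circ=\MStab^\circ(\cD)$.
\end{definition}

We call $(K_\bullet,Z_\bullet)$ the \emph{charge} of~$x$. The \emph{level} of a
class $0\neq\alpha\in K$ is the largest~$i$ with $\alpha\in K_i$, and its
\emph{leading term} is $z(\alpha)=Z_i(\alpha)$. We say that $\alpha$ is
\emph{positive} if $z(\alpha)\in\overline\bH$. Sums of positive classes are
positive, and $\alpha$ and $-\alpha$ are never both positive. All non-zero
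objects of~$\cA$ have positive class.

\begin{lemma}\label{lem:rigid}
Let $\cA'$ and $\cA''$ be tilts of one heart in~$\hearts$, and let $x$ be a
datum with heart~$\cA'$. If all simples of $\cA''$ are positive for~$x$, then
$\cA'=\cA''$.
\end{lemma}

\begin{proof}
Let $(\cT',\cF')$ and $(\cT'',\cF'')$ be the two torsion pairs. If
$0\neq E\in\cT'\cap\cF''$, then $E\in\cA'$ and $E[1]\in\cA''$ are both positive,
which is impossible. Hence the $\cF''$-quotient of any object of~$\cT'$ is zero,
that is, $\cT'\subset\cT''$. The same argument gives $\cT''\subset\cT'$.
\end{proof}

\subsection{Rotating the levels}

\begin{prop}\label{prop:rotate}
A datum $x$ is determined by $(\cV_\bullet,\sigma_\bullet)$. For every
$\lambda\in\bC^{L+1}$ there is a datum $\lambda\cdot x$ with the same
$\cV_\bullet$ and with stability conditions $\lambda_i\cdot\sigma_i$. If
$\lambda\in[0,1]^{L+1}$, then its heart is a tilt of~$\cA$.
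\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{lem:glue} by induction on~$L$. Imaginary
$\lambda$ only rescale the~$Z_i$, and $\lambda=(-1,\dots,-1)$ is realized by the
shift~$[-1]$. So it suffices to treat $\lambda\in[0,1]^{L+1}$.

Call a non-zero object $E\in\cA$ of level~$i$ \emph{high} if
$\arg z(E)>\pi\lambda_i$, and \emph{low} otherwise. An extension of two high
objects is high, and an extension of two low objects is low. Put
\begin{align*}
\cT&=\{E:\text{all non-zero quotients of $E$ are high}\},\\
\cF&=\{E:\text{all non-zero subobjects of $E$ are low}\}.
\end{align*}
Then $\cT$ is closed under quotients and extensions, and $\Hom(\cT,\cF)=0$. If
$E\notin\cF$, choose a minimal high subobject $E'\subset E$. Its proper non-zero
subobjects are low, so it has no low quotient, and $E'\in\cT$. Thus
$\cF=\cT^\perp$, and $(\cT,\cF)$ is a torsion pair. Let $\cA'\in\hearts$ be its
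tilt.

The torsion pair restricts to the Serre subcategory~$\cA_i$, so
$\cA'_i=\cA'\cap\cV_i$ is a tilt of~$\cA_i$ and a heart of~$\cV_i$. Let $\cP_i$
be the slicing of~$\sigma_i$. Subobjects and quotients in $\cA_i/\cA_{i+1}$ lift
to~$\cA_i$. Therefore $\cT\cap\cA_i$ maps to $\cP_i(\lambda_i,1]$ and
$\cF\cap\cA_i$ maps to $\cP_i(0,\lambda_i]$. So $\cA'_i$ maps to the heart
$\cP_i(\lambda_i,\lambda_i+1]$ of $\lambda_i\cdot\sigma_i$. In particular the
additive function $Z_i'=e^{-\pi\ii\lambda_i}Z_i$ vanishes on $\cA'_{i+1}$ and
takes values in $\overline\bH$ on all other objects of~$\cA_i'$. This shows that
$\cA'_{i+1}$ is Serre in~$\cA'_i$, so $(\cA'_\bullet,Z'_\bullet)$ is a datum.
Its $i$-th quotient heart is contained in the heart of
$\lambda_i\cdot\sigma_i$, hence equal to it.
\end{proof}

This action of $\bC^{L+1}$ is free and commutes with~$G$. We write $\rho_j(a)$
for the action of the vector with $\lambda_i=0$ for $i<j$ and $\lambda_i=a$ for
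$i\geq j$. The $\bC$-action of~\cite{BMS} is $a\cdot x=\rho_0(a)x$.

Let $X$ be the set of data up to rescaling $Z_1,\dots,Z_L$ by positive real
numbers. From now on data and charges are taken up to this rescaling. Two points
of~$X$ define the same point of $\MStab^\circ$ if and only if they differ by
\emph{real} rotations $\rho_1(a_1)\cdots\rho_L(a_L)$. The \emph{projective
class} $[x]\subset X$ is the orbit of $x$ under these rotations and~$\bC$. We
write $G_{[x]}$ for the subgroup of $G$ that preserves it.

\subsection{Twists}

An element $g\in G$ is a \emph{twist of~$x$ at~$K_j$} if it acts trivially on
$K_j$ and on $K/K_j$, and if $gx=\rho_j(k)x$ for some $k\in2\bZ$. This condition
and the number~$k$ depend only on~$[x]$.

\begin{prop}\label{prop:twist}
For $0\leq j\leq L$ the twists at~$K_j$ form an infinite cyclic group, central
in~$G_{[x]}$. Let $c_j$ be the generator with $c_jx=\rho_j(\ell_j)x$ and
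$\ell_j>0$. Then the endomorphisms $N_j=(c_j-1)/\ell_j$ of $K_\bQ$ satisfy
\begin{equation}\label{eq:N}
N_jK\subset(K_j)_\bQ,\qquad N_jK_j=0,\qquad N_jN_k=0\quad\text{for all $j,k$.}
\end{equation}
\end{prop}

\begin{proof}
The map $g\mapsto k$ is a homomorphism. A twist with $k=0$ fixes $\cA$ and each
of its simples, so it is trivial by Lemma~\ref{lem:stabilizer}. Conjugation by
$G_{[x]}$ preserves twists and the number~$k$, so twists are central. The first
two relations in~\eqref{eq:N} hold by definition. They give $N_jN_k=0$ for
$j\leq k$, and the other cases follow since $c_j$ and $c_k$ commute.

It remains to find a twist with $k\neq0$. By construction the heart of
$\rho_j(1)x$ is the tilt of $\cA$ with $\cF=\cA_j$. It meets $\cV_j$ in
$\cA_j[1]$ and induces the heart $\cA/\cA_j$ on $\cD/\cV_j$. Iterating, we find
that the simples of the heart of $\rho_j(2m)x$, for $m\geq0$, can be labeled
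$S^{(m)}$ with $S\in\Sim(\cA)$, in such a way that
\[
[S^{(m)}]=[S]\quad\text{if $S\in\cA_j$},\qquad
[S^{(m)}]\equiv[S]\bmod K_j\quad\text{otherwise}.
\]
By (F2) there are only finitely many $G$-orbits of hearts with labeled simples.
So there are $m<m'$ and $g\in G$ with $gS^{(m)}\cong S^{(m')}$ for all~$S$. This
$g$ acts trivially on $K_j$ and $K/K_j$. Hence it preserves the charge and maps
$\rho_j(2m)x$ to $\rho_j(2m')x$. It is a twist with $k=2(m'-m)$.
\end{proof}

\section{The topology on the space of multi-scale stability conditions}
\label{sec:top}

\subsection{Neighborhoods}

For classes $\alpha,\beta$ with non-zero leading terms put
$\ratio\alpha\beta=|z(\alpha)/z(\beta)|$ if their levels agree. Put
$\ratio\alpha\beta=0$ if $\alpha$ has the larger level, and
$\ratio\alpha\beta=\infty$ if $\beta$ does.

For $\cA\in\hearts$ let $U_\cA\subset X$ be the set of points with heart~$\cA$
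and $z(S)\in\bH$ for all simples~$S$. A point of $U_\cA$ is determined by the
functions
\[
\arg z(S)\in(0,\pi),\qquad\ratio S{S'}\in[0,\infty],\qquad
|Z_0(S)|\in[0,\infty)\qquad(S,S'\in\Sim(\cA)).
\]
We give $U_\cA$ the coarsest topology in which they are continuous.

This space has coordinates with corners. Fix a surjection
$\lev\colon\Sim(\cA)\to\{0,\dots,L\}$ and simples $f_i$ with $\lev f_i=i$.
Consider the open subset of $U_\cA$ on which $\ratio S{S'}<\infty$ whenever
$\lev S\geq\lev S'$. The functions
\begin{equation}\label{eq:coord}
w_S=\ratio S{f_{\lev S}}\,e^{\ii\arg z(S)},\qquad R_0=|Z_0(f_0)|,\qquad
R_j=\ratio{f_j}{f_{j-1}}\quad(j\geq1)
\end{equation}
map it homeomorphically onto
$\{w\in\bH^n:|w_{f_i}|=1\}\times(0,\infty)\times[0,\infty)^L$. Indeed, the point
with coordinates $(w,R)$ is obtained by merging the levels $j-1$ and~$j$
whenever $R_j>0$, and letting $z(S)$ be $w_S$ times the product of the non-zero
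$R_j$ with $j\leq\lev S$.

\begin{lemma}\label{lem:change}
Let $x\in U_\cA$ and $\theta\in\bR$ with $\theta\cdot x\in U_{\cA'}$. Then
$y\mapsto\theta\cdot y$ maps a neighborhood of $x$ in $U_\cA$ continuously
to~$U_{\cA'}$.
\end{lemma}

\begin{proof}
After a shift we may assume $\theta\in[0,1]$. Let $\alpha=\sum m_S[S]$ be the
class of a simple of~$\cA'$, written in the basis $\Sim(\cA)$. Among the $S$
with $m_S\neq0$ choose $S_\alpha$ of least level at~$x$. Near~$x$ the ratios
$\ratio S{S_\alpha}$ with $m_S\neq0$ stay finite. So $\alpha$ keeps the level of
$S_\alpha$, and
\[
u_\alpha=\frac{z(\alpha)}{|z(S_\alpha)|}
=\sum_{m_S\neq0}m_S\,\ratio S{S_\alpha}\,e^{\ii\arg z(S)}
\]
is continuous. Since $e^{-\pi\ii\theta}u_\alpha\in\bH$ at~$x$, the same holds at
all nearby~$y$. Both $\cA'$ and the heart of $\theta\cdot y$ are tilts of~$\cA$,
so they agree by Lemma~\ref{lem:rigid}, and $\theta\cdot y\in U_{\cA'}$.
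Continuity follows from $\arg z(\alpha)=\arg u_\alpha$,
$\ratio\alpha\beta=|u_\alpha/u_\beta|\,\ratio{S_\alpha}{S_\beta}$ and
$|Z_0(\alpha)|=|u_\alpha Z_0(S_\alpha)|$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $x\in X$. For all $\theta\in\bR$ outside a discrete set, $\theta\cdot x$
lies in some~$U_\cA$. For a suitable $\theta$ we even have
$\arg z(S)\in[\delta,\pi-\delta]$ for all simples of its heart, where
$\delta>0$ does not depend on~$x$.
\end{lemma}

\begin{proof}
By (F1) and (F2) there is a common bound $\nu$ for the number of tilts of a
heart in~$\hearts$. Let $\Phi\subset\bR$ be the set of phases of the semistable
objects of $\sigma_0,\dots,\sigma_L$. It is invariant under~$\bZ$. The hearts of
the points $\phi\cdot x$ with $\phi\in\Phi\cap(0,1]$ are tilts of the heart
of~$x$. They are pairwise distinct, as their quotient hearts show. So
$\Phi/\bZ$ has at most $\nu$ elements. A simple of the heart of $\theta\cdot x$
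is stable in the quotient category of its level, so its leading term has
argument in $\pi(\Phi-\theta)$. Both claims follow, with $\delta=\pi/2\nu$.
\end{proof}

By these two lemmas, $X$ has a unique topology in which the maps
$U_\cA\to X$, $y\mapsto\theta\cdot y$, are open embeddings for all
$\cA\in\hearts$ and $\theta\in\bR$. We give $\MStab^\circ$ and its quotients the
quotient topology. The groups $\bC$ and $G$ act on~$X$ by homeomorphisms. For
fixed $x$ the point $\lambda\cdot x$ depends continuously on
$\lambda\in\bR^{L+1}$, because a small rotation of a point of $U_\cA$ only
rotates the numbers~$z(S)$.

The subset $\Stab^\circ\subset X$ is given in the coordinates~\eqref{eq:coord}
by $R_1\cdots R_L\neq0$, so it is open and dense. It carries its usual topology,
since it does so on each $U_\cA\cap\Stab^\circ\cong\bH^n$.

\subsection{The Hausdorff property and compactness}

Let $\Gamma=G\times\bR_{>0}$ act on~$X$, where the second factor rescales~$Z_0$.

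\begin{prop}\label{prop:top}
\begin{enumerate}
\item The space $X$ is Hausdorff. Two continuous maps from a connected space
to~$X$ coincide if they have the same charges everywhere and agree at one point.
\item The action of~$\Gamma$ is proper: if $x_k\to x$ and $\gamma_kx_k\to x'$,
then $(\gamma_k)$ has a convergent subsequence in~$\Gamma$. In particular
$X/\Gamma$ is Hausdorff.
\item The space $\bC\backslash\MStab^\circ/G$ is compact.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generic}, after a common rotation any two points satisfy
$x\in U_\cA$ and $x'\in U_{\cA'}$. These open sets are Hausdorff, and they are
equal or disjoint. So $X$ is Hausdorff. The locus where two maps as in~(1) agree
is therefore closed. It is also open, since a point of $\theta\cdot U_\cA$ is
determined by its charge.

In~(2), the $G$-component of $\gamma_k$ eventually maps $\cA$ to~$\cA'$, which
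leaves finitely many possibilities by Lemma~\ref{lem:stabilizer}. The scaling
factors converge, since $\max_S|Z_0(S)|$ is positive and continuous on $U_\cA$
and on~$U_{\cA'}$. As $X$ is first countable, the orbit relation is closed, so
$X/\Gamma$ is Hausdorff.

For~(3), use $\bC\times G$ to move a given point into $U_\cA$, with $\cA$ in a
fixed finite set and all arguments in $[\delta,\pi-\delta]$. Number the simples
$f_0,\dots,f_{n-1}$ so that $\ratio{f_j}{f_{j-1}}\leq1$, and rescale so that
$|Z_0(f_0)|=1$. In the coordinates~\eqref{eq:coord} for $\lev f_j=j$ the point
now lies in the cube $[\delta,\pi-\delta]^n\times\{1\}\times[0,1]^{n-1}$. So the
images of finitely many cubes cover the quotient.
\end{proof}

\section{The complex structure}

\subsection{Plumbing}

Fix $x\in X$, a representative $(\cA_\bullet,Z_\bullet)$, and a simple $S_i$ of
each level~$i$. We regard a linear form on $K_i/K_{i+1}$ as a form on~$K$ that
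vanishes on the simples of~$\cA$ of all other levels. Let $B_\ve$ be the open
$\ve$-ball around $Z_\bullet$ in the affine space of tuples
$W=(W_0,\dots,W_L)$ with $W_i\in\Hom(K_i/K_{i+1},\bC)$ and $W_i(S_i)=Z_i(S_i)$.
The plumbing parameters are the points $p=(W,s,r)$ of
\[
\Omega_\ve=B_\ve\times\bR^{L+1}\times\bigl((0,\infty)\times[0,\ve)^L\bigr),
\]
where $s$ and $r$ are indexed by $0,\dots,L$. We write $p+ae_j$ for the result
of adding $a$ to~$s_j$. The \emph{core} $\Omega_0\subset\Omega_\ve$ is given by
$W=Z_\bullet$ and $r_1=\dots=r_L=0$.

Put $\tau_j=s_j+\frac{2\ii}{\pi}\log r_j$ and
$t_j=e^{-\pi\ii\tau_j}=r_j^2e^{-\pi\ii s_j}$. If all $r_j>0$, we define
\begin{equation}\label{eq:Zp}
Z_p=\Bigl(\sum_{k=0}^Lt_0\cdots t_k\,W_k\Bigr)\circ
\Bigl(1-\sum_{j=1}^L\tau_jN_j\Bigr)\in\Hom(K,\bC).
\end{equation}
By~\eqref{eq:N}, the restriction of $Z_p$ to $K_i$ is $(r_0\cdots r_i)^2F_i$,
where
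\begin{equation}\label{eq:F}
F_i(\alpha)=e^{-\pi\ii(s_0+\dots+s_i)}\sum_{k\geq i}t_{i+1}\cdots t_k\,
W_k\Bigl(\alpha-\sum_{i<j\leq k}\tau_jN_j\alpha\Bigr).
\end{equation}
Here $\tau_j$ occurs only in the product $t_j\tau_j$. Since $r^2\log|r|$ is
$C^1$ on~$\bR$, the forms $F_i$ extend as $C^1$ functions of~$p$ to all real
values of $r_1,\dots,r_L$. They satisfy $F_i|_{K_{i+1}}=r_{i+1}^2F_{i+1}$.

For $p\in\Omega_\ve$ let $\zeta(p)$ be the following charge. Its flag consists
of $K_0$ and those $K_j$ with $r_j=0$, and its linear forms are $r_0^2F_0$ and
the corresponding~$F_j$. It has two symmetries.
\begin{itemize}
\item[(S1)] Let $j=0$ or $r_j=0$. By~\eqref{eq:F}, passing from $p$ to $p+ae_j$
multiplies $F_i$ by $e^{-\pi\ii a}$ for $i\geq j$, and does not change $F_i$ for
$i<j$.
\item[(S2)] For all $j$ and~$p$ we have $\zeta(p+\ell_je_j)=c_j\cdot\zeta(p)$.
Indeed $\ell_j$ is even and $c_j^{-1}=1-\ell_jN_j$, so \eqref{eq:N} gives
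$Z_{p+\ell_je_j}=Z_p\circ c_j^{-1}$. The resulting identity for the $F_i$
extends to all~$p$ by continuity.
\end{itemize}
Let $T=\langle c_0,\dots,c_L\rangle\cong\bZ^{L+1}$ and
$\Lambda=T\times\bR_{>0}\subset\Gamma$. We let $c_j$ act on $\Omega_\ve$ by
$p\mapsto p+\ell_je_j$, and $\bR_{>0}$ by rescaling~$r_0^2$. Then $\zeta$ is
$\Lambda$-equivariant and $\Omega_0/\Lambda$ is compact. On the core we define
\[
P(p)=r_0^2\,\rho_0(s_0)\cdots\rho_L(s_L)\,x,
\]
where the factor $r_0^2$ rescales~$Z_0$. This is a continuous
$\Lambda$-equivariant bijection $\Omega_0\to[x]$, and $P(p)$ has
charge~$\zeta(p)$. For any point whose flag contains~$K_j$, we keep writing
$\rho_j$ for the rotation of the levels inside~$K_j$.

\begin{prop}\label{prop:plumb}
For small $\ve$ the map $P$ extends to a $\Lambda$-equivariant local
homeomorphism $P\colon\Omega_\ve\to X$ such that $P(p)$ has charge $\zeta(p)$.
Moreover
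\begin{equation}\label{eq:equiv}
P(p+ae_j)=\rho_j(a)P(p)\qquad\text{for $a\in\bR$, if $j=0$ or $r_j=0$.}
\end{equation}
\end{prop}

\begin{proof}
We first extend $P$ near a point $p_0$ of the core. Choose $\theta$ with
$\theta\cdot P(p_0)\in U_{\cA'}$, and use the coordinates~\eqref{eq:coord} on
$U_{\cA'}$ for the level function of this point. For $p$ near~$p_0$ define
$\theta\cdot P(p)$ by
\[
w_S=e^{-\pi\ii\theta}\frac{F_{\lev S}(S)}{|F_{\lev S}(f_{\lev S})|},\qquad
\sqrt{R_0}=r_0\,|F_0(f_0)|^{1/2},\qquad
\sqrt{R_j}=r_j\,\Bigl|\frac{F_j(f_j)}{F_{j-1}(f_{j-1})}\Bigr|^{1/2}.
\]
Then $P(p)$ has charge $\zeta(p)$, so on the core it is the point already
defined.

The right-hand sides form a $C^1$ map of~$p$, defined also for negative
$r_1,\dots,r_L$. On the locus $r_1=\dots=r_L=0$ the vector $w$ depends only on
$(W,s)$, and both $w$ and $(W,s)$ are local coordinates on
\[
\prod_{i=0}^L\bigl(\Hom(K_i/K_{i+1},\bC)\setminus\{0\}\bigr)/\bR_{>0}.
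\]
Each $\sqrt{R_j}$ is $r_j$ times a positive function. So the Jacobian at $p_0$
is block triangular and invertible, and the map preserves the signs of
the~$r_j$. By the inverse function theorem $P$ is a local homeomorphism
near~$p_0$.

The domains of finitely many of these local extensions and of their
$\Lambda$-translates cover the core. We may take each domain to be the product
of a convex open set in the variables $(s,r_0)$ with $B_\ve\times[0,\ve)^L$, for
a common~$\ve$. A non-empty intersection of two domains is convex and meets the
core. So the extensions glue, by Proposition~\ref{prop:top}(1), to a
$\Lambda$-equivariant map on~$\Omega_\ve$. By~(S1), the two sides
of~\eqref{eq:equiv} are paths in the variable~$a$ with the same charges and the
same value at $a=0$. Hence they agree.
\end{proof}

In particular $P(\Omega_\ve)$ is open and is a union of projective classes.

\begin{prop}\label{prop:inj}
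The group $T$ has finite index in~$G_{[x]}$. For small $\ve$ the map $P$ is
injective, and $gP(\Omega_\ve)$ is disjoint from $P(\Omega_\ve)$ for all
$g\in G\setminus G_{[x]}$.
\end{prop}

\begin{proof}
Every coset of $\Lambda$ in $G_{[x]}\times\bR_{>0}$ has a representative that
moves $x$ into a fixed compact subset of~$[x]$. By properness there are only
finitely many cosets.

Now suppose that $g_kP(p_k)=P(p_k')$ with $g_k\in G$,
$p_k,p_k'\in\Omega_{\ve_k}$ and $\ve_k\to0$. It suffices to show, along a
subsequence, that $g_k\in G_{[x]}$, and that $p_k=p_k'$ if all $g_k=1$. Passing
to a subsequence, we find $a_k,a_k'\in\Lambda$ such that $a_kp_k$ and $a_k'p_k'$
converge to points $p$ and $p'$ of the core. By properness we may assume that
$\gamma_k=a_k'g_ka_k^{-1}$ converges to some $\gamma\in\Gamma$. Then
$\gamma P(p)=P(p')$, so $\gamma$ preserves~$[x]$. Since $G$ is discrete,
$g_k\in G_{[x]}$ for large~$k$.

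If all $g_k=1$, then $\gamma\in\Lambda$, and $\gamma p=p'$ because $P$ is
injective on the core. Thus $a_k'p_k=\gamma_ka_kp_k$ and $a_k'p_k'$ both tend
to~$p'$ and have the same image under~$P$. As $P$ is injective near~$p'$, we get
$p_k=p_k'$ for large~$k$.
\end{proof}

\subsection{The orbifold structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M=\MStab^\circ$.

\emph{Charts.} By Propositions~\ref{prop:plumb} and~\ref{prop:inj}, the image of
$P(\Omega_\ve)$ in $M/T$ is open. It is the quotient of $\Omega_\ve$ obtained by
reducing each $s_j$ modulo~$\ell_j$ and forgetting $s_j$ where $r_j=0$.
Therefore $W$ and the functions
\[
q_j=e^{-2\pi\ii\tau_j/\ell_j}=r_j^{4/\ell_j}e^{-2\pi\ii s_j/\ell_j}
\qquad(0\leq j\leq L)
\]
identify this image with $B_\ve\times\bC^*\times\Delta$, where $\Delta$ is a
polydisc in the variables $q_1,\dots,q_L$. The complement of $\Stab^\circ/T$ is
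the divisor $q_1\cdots q_L=0$. Off this divisor the coordinates are holomorphic
for the usual complex structure, because $P$ is injective and~\eqref{eq:Zp} is
holomorphic in $(W,\tau)$. The group $\bC$ acts by translating~$\tau_0$.

Replace $P(\Omega_\ve)$ by the intersection of its finitely many
$G_{[x]}$-translates. Its image in $M/T$ is $Y\times\bC^*$, for an open subset
$Y\subset B_\ve\times\Delta$. The finite group $H=G_{[x]}/T$ acts on
$Y\times\bC^*$ by homeomorphisms. They are holomorphic off the divisor, hence
everywhere by Riemann's extension theorem. They commute with~$\bC$, so $H$ also
acts holomorphically on~$Y$. By Proposition~\ref{prop:inj} the maps
\[
(Y\times\bC^*)/H\longrightarrow M/G\qquad\text{and}\qquad
Y/H\longrightarrow\bC\backslash M/G
\]
are open embeddings. These are the orbifold charts at~$x$. (As usual, we divide
$H$ by the kernel of its action.) Off the divisor they are charts of the
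orbifolds $\Stab^\circ/G$ and $\bC\backslash\Stab^\circ/G$.

\emph{Compatibility.} Let $x'=P(p')$, and let $J$ consist of $0$ and the indices
$j$ with $r'_j=0$. We claim that $x$ and $x'$ have the same twists at $K_j$ for
$j\in J$. Let $g\in G$ act trivially on $K_j$ and $K/K_j$, and let $k\in2\bZ$.
Consider the convex set of all $p\in\Omega_\ve$ whose flag contains~$K_j$. On it
the continuous maps $p\mapsto gP(p)$ and $p\mapsto P(p+ke_j)=\rho_j(k)P(p)$ both
have charge~$\zeta(p)$. By Proposition~\ref{prop:top}(1) we have
$gx=\rho_j(k)x$ if and only if $gx'=\rho_j(k)x'$, which is the claim.

So the charts at $x'$ are built on $M/T'$, where
$T'=\langle c_j:j\in J\rangle$. Near $x'$ the projection $M/T'\to M/T$ only
reduces modulo $\ell_j$ those $s_j$ with $j\notin J$, and for these $r_j>0$.
Hence it is a local homeomorphism, and so is
$\bC\backslash M/T'\to\bC\backslash M/T$. Both are holomorphic off the boundary,
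so they are locally biholomorphic by Riemann's theorem. Thus the charts at $x$
are compatible near $x'$ with any chart at~$x'$. An element $g\in G$ carries
charts at $x'$ to charts at $gx'$. It follows that any two charts are compatible
near every point of their overlap.

\emph{Separation.} Two distinct points of $\bC\backslash M/G$ have disjoint
preimages in the Hausdorff space $X/\Gamma$. These preimages are compact, being
images of the spaces $\Omega_0/\Lambda$ of the two points, so they have disjoint
open neighborhoods. By the same compactness, each neighborhood contains the
image of the corresponding $P(\Omega_\ve)$ for small~$\ve$. These sets are open
unions of projective classes, so their images separate the two points. Hence
$\bC\backslash M/G$ is Hausdorff. Two points of $M/G$ with the same image in
$\bC\backslash M/G$ lie in a common chart, so $M/G$ is Hausdorff too.

Finally $\bC\backslash M/G$ is compact by Proposition~\ref{prop:top}(3). In
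particular both spaces are covered by finitely many charts, and are second
countable.
\end{proof}

\begin{rem}\label{rem:compare}
Our topology on $\bC\backslash\MStab^\circ/G$ is the only Hausdorff topology for
which the maps $U_\cA\to\bC\backslash\MStab^\circ/G$ are continuous. Indeed, the
identity map from our topology to such a topology is a continuous bijection from
a compact space to a Hausdorff space. The continuity means that a sequence on a
fixed heart converges as soon as the mass ratios of the simples converge and
their phases converge in $(0,1)$. This convergence and the Hausdorff property
are what \cite[Sections~5.4 and~5.2]{BMS} state for the topology defined there,
so the two compactifications agree as topological spaces. The order of the
isotropy along a boundary divisor depends on the choice of twists. We have taken
the generators~$c_j$, whereas \cite{BMS} takes products of powers of central
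braids.
\end{rem}

\subsection{The $A_2$-quiver}

Let $\cD=\cD^3_{A_2}$ and $G=\cAut^\circ(\cD)$. Let $x$ have the standard heart,
with simples $S_0$ of level~$0$ and $S_1$ of level~$1$. Then $c_1$ is the
inverse spherical twist at~$S_1$. It sends $S_1$ to $S_1[2]$ and $[S_0]$ to
$[S_0]\pm[S_1]$, so $\ell_1=2$ and $q_1=t_1$. Formula~\eqref{eq:Zp} becomes
\[
Z_p(S_1)=t_0\,q_1\,Z_1(S_1),\qquad
Z_p(S_0)=t_0\Bigl(Z_0(S_0)\pm\frac{q_1\log q_1}{2\pi\ii}\,Z_1(S_1)\Bigr).
\]
This is the familiar shape of the periods of an elliptic curve near a nodal
degeneration. The term $q_1\log q_1$ is what makes the central charge transform
correctly under~$c_1$ as $q_1$ goes around the origin.

\end{document}
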